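\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbf Z}
\newcommand{\Q}{\mathbf Q}
\newcommand{\C}{\mathbf C}
\newcommand{\F}{\mathbf F}
\newcommand{\cO}{\mathcal O}
\newcommand{\cT}{\mathcal T}
\newcommand{\ot}{\otimes}
\newcommand{\ol}{\overline}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\str}{\operatorname{str}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Lie}{\operatorname{Lie}}
\newcommand{\Fr}{\operatorname{Fr}}
\newcommand{\id}{\operatorname{id}}

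\begin{document}

\title{State sums for secondary traces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Two commuting endofunctors of a smooth and proper dg category have a secondary trace on every torus $\Z^2/\Lambda$. We determine which functions of $\Lambda$ arise in this way, over any commutative ring: they are exactly the partition functions of graded lattice models with finitely many states. This proves and extends an assertion of Kontsevich. The proof is a chain level trace formula, in the style of Hopf, for the secondary trace.

We give two applications. One is an induction theorem for secondary traces, which yields an Euler product and congruences. The other concerns Kontsevich's two-dimensional Weil conjecture on the joint traces of Frobenius and a correspondence. We prove it for Hecke correspondences on Shimura curves and for self-maps of ordinary abelian varieties.
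\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

We show that the secondary traces of all powers of a commuting pair of functors are computed by one finite tensor, and we construct such tensors for the joint traces of Frobenius and Hecke operators on Shimura curves. We first describe where the question comes from.

The Lefschetz formula of Lunts \cite{Lu} and Polishchuk \cite{Po} expresses the Lefschetz numbers of all iterates of a functor as traces of powers of one finite matrix. As in the Weil conjectures, the consequence is that a zeta function is rational. Ben-Zvi and Nadler \cite{BN} showed that this formula is one case of a modular symmetry of the secondary trace of two commuting endomorphisms. Their result was generalized in \cite{CP}, and it appears in the approach to Deligne--Lusztig theory of \cite{GRV}. One of their motivations was the geometric trace formula of Frenkel and Ng\^o \cite{FN}, which involves Frobenius and Hecke operators together.

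Modular symmetry gives rationality in each direction of the lattice $\Z^2$, with a different matrix for each period. Kontsevich \cite{K} proposed a notion of rationality for all directions and periods at once, in which the matrix is replaced by the weights of a lattice model. His two-dimensional Weil conjecture predicts it for Frobenius and an arbitrary correspondence over a finite field. He notes that it was known only in a few cases, by ad hoc constructions. We do not settle the conjecture in general. We prove its counterpart for dg categories, and the arithmetic cases in Theorem~\ref{thm:arith}.

\subsection{Rationality of iterated traces}
Fix a commutative ring $k$. By a \emph{lattice} we mean a subgroup of finite index in $\Z^2$. Each has a unique description
$$
\Lambda(n,m,s)=\Z(n,0)+\Z(s,m),\qquad n,m\geq 1,\quad s\in\Z/n.
$$

Let $A$ be a smooth and proper dg algebra over $k$. Let $\Phi_a,\Phi_b$ be continuous $k$-linear endofunctors of the dg category of $A$-modules which preserve compact objects. Let
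$$
\alpha:\Phi_a\circ\Phi_b\longrightarrow\Phi_b\circ\Phi_a
$$
be a natural transformation, not necessarily invertible. Applying it $n$ times gives $\alpha^{(n)}:\Phi_a\Phi_b^n\to\Phi_b^n\Phi_a$. The categorical trace $\Tr(\Phi_b^n)$ is a perfect complex with two endomorphisms. One is the trace map $T_n=\varphi(\Phi_a,\alpha^{(n)})$ of \cite{BN}. The other is the cyclic symmetry $\rho_n$, which moves the first copy of $\Phi_b$ to the end. Set
$$
Z_\alpha(\Lambda(n,m,s))=\Tr_{\Tr(\Phi_b^n)}(\rho_n^s\,T_n^m)\in k.
$$
Thus $Z_\alpha(\Z^2)$ is the secondary trace of $\Phi_a$ and $\Phi_b$, and $Z_\alpha(\Lambda(n,m,0))$ is that of $\Phi_a^m$ and $\Phi_b^n$.

Call a $\Z$-graded $k$-module \emph{finite} if it is free on a finite homogeneous basis. A \emph{lattice model} consists of finite graded modules $V_1,V_2$ and a map of degree zero
$$
R:V_1\ot V_2\longrightarrow V_2\ot V_1.
$$
Place $R$ at each vertex of the square grid on $\Z^2/\Lambda$. Contract $V_1$ along horizontal edges and $V_2$ along vertical edges, using the Koszul sign rule. The result is a scalar $Z_R(\Lambda)$. We call a function of the form $Z_R$ a \emph{state sum}.

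\begin{thm}[State Sum Formula]\label{thm:main}
For every $A,\Phi_a,\Phi_b,\alpha$ as above, there is a lattice model $R$ over $k$ such that
$$
Z_\alpha(\Lambda)=Z_R(\Lambda)\quad\text{for all lattices }\Lambda.
$$
Conversely, every state sum over $k$ is of the form $Z_\alpha$.
\end{thm}

\begin{remark}
For rectangular lattices, the existence of a model is stated without proof in \cite[\S4]{K}. We know of no proof in the literature. State sums for separable algebras are classical \cite{FHK,DKR}, and the case of a finite-dimensional algebra is straightforward. The point to overcome is that a smooth and proper algebra need not have a finite-dimensional model. By \cite{O}, this already happens for the derived category of a complex elliptic curve.
\end{remark}

\subsection{Induction for 2-characters}
For a lattice $\Lambda'$ and $a\in k$, define
$$
e_{\Lambda',a}(\Lambda)=
\begin{cases}
[\Z^2:\Lambda']\,a^{[\Lambda':\Lambda]}&\text{if }\Lambda\subset\Lambda',\\
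0&\text{otherwise.}
\end{cases}
$$
When $a$ is a unit, these are values of the 2-character \cite{GK} of a 2-representation of $\Z^2$ induced from a one-dimensional 2-representation of $\Lambda'$. The following is therefore an analogue of Brauer's induction theorem.

\begin{thm}\label{thm:induction}
There are lattices $\Lambda_i$, each occurring finitely often, elements $a_i\in k$ and signs $\epsilon_i$, such that
$$
Z_\alpha=\sum_i\epsilon_i\,e_{\Lambda_i,a_i}.
$$
\end{thm}

In the language of Dress and Siebeneicher \cite{DS}, $Z_\alpha$ is the ghost vector of an element of the Witt--Burnside ring of $\widehat\Z^2$ over $k$. We obtain a product formula like that of Lind \cite{Li} for $\Z^2$-sets, and a two-dimensional form of Dold's congruences \cite{D}.

\begin{corollary}\label{cor:congruences}
Write $|\Lambda|=[\Z^2:\Lambda]$.

(1) If $k$ is torsion-free, then
$$
\exp\Big(\sum_\Lambda Z_\alpha(\Lambda)\frac{t^{|\Lambda|}}{|\Lambda|}\Big)
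=\prod_i\prod_{j\geq1}\big(1-(a_it^{|\Lambda_i|})^j\big)^{-\epsilon_i}\in k[[t]].
$$

(2) If $k=\Z$, and $\mu$ is the M\"obius function of the poset of lattices, then
$$
\sum_{\Lambda'\supset\Lambda}\mu(\Lambda,\Lambda')\,Z_\alpha(\Lambda')\equiv0\pmod{|\Lambda|}.
$$
\end{corollary}

\subsection{Applications to Frobenius and Hecke operators}
Let $X$ be a variety over $\F_q$, and let $Q$ be a correspondence on $X$, with source and target maps $\partial_0,\partial_1:Q\to X$. Let $Z_Q(\Lambda(n,m,s))$ be the number of tuples $(q_1,\dots,q_m)$ in $Q(\F_{q^n})$ such that
$$
\partial_1q_i=\partial_0q_{i+1}\quad(i<m),\qquad \Fr^s(\partial_1q_m)=\partial_0q_1.
$$
This is the trace of $\Fr^s\circ\,Q^m$ on functions on $X(\F_{q^n})$. The two-dimensional Weil conjecture \cite[Conjecture 6]{K} says that $Z_Q$ is the partition function of a $\Z/2$-graded lattice model over $\C$.

Let $B$ be an indefinite quaternion division algebra over $\Q$ of discriminant $D$. Fix $N\geq3$ and a prime $p\nmid DN$. Let $X$ be the Shimura curve of $B$ with full level $N$ structure, and let $X_0(p)$ be its cover with Iwahori level at $p$.

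\begin{thm}\label{thm:arith}
The two-dimensional Weil conjecture holds in the following cases.
\begin{enumerate}
\item $Q$ is the graph of a self-map of an ordinary abelian variety over $\F_q$.
\item $Q$ is a Hecke correspondence prime to $pD$ on $X_0(p)\ot\F_p$.
\item $Q$ is a Hecke correspondence prime to $pD$ on $X\ot\F_p$, and some prime factor of $D$ does not divide $N$.
\end{enumerate}
\end{thm}

The hypothesis in (3) holds under the usual assumption that $N$ is prime to $D$. Frobenius does not lift to a map of a Shimura curve in characteristic zero, so we follow Ihara \cite{I} and replace it with a Hecke correspondence at $p$. The resulting secondary trace counts each ordinary point twice, which gives (2). For (3) we remove the factor of two using \v Cerednik--Drinfeld uniformization. Our arguments use compactness and do not cover modular curves.

\section{Traces and state sums}

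Unadorned tensor products are over $k$. All manipulations of graded modules take place in their symmetric monoidal category, so Koszul signs are understood. We write $\str$ for the supertrace and $\tr_W$ for the partial supertrace over a tensor factor $W$. A map of graded modules has \emph{finite rank} if it factors through a finite module. Traces and partial traces of finite rank maps between free modules are defined using such a factorization.

\subsection{Trace maps}
We work in the homotopy bicategory of dg algebras and bimodules. A continuous endofunctor of left $A$-modules has the form $M\ot^{\mathbf L}_A-$, and its trace is the Hochschild complex $A\ot^{\mathbf L}_{A\ot A^{op}}M$. For $A$ smooth and proper, the functor preserves compact objects exactly when the bimodule $M$ is perfect \cite{TV}.

Let $\Psi$ be a continuous functor with continuous right adjoint $\Psi^r$ and counit $\varepsilon$. A transformation $\theta:\Psi\Phi\to\Phi'\Psi$ corresponds to a unique $\theta^\flat:\Phi\to\Psi^r\Phi'\Psi$ satisfying
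\begin{equation}\label{eq:mate}
\theta=(\varepsilon\,\Phi'\Psi)\circ(\Psi\,\theta^\flat).
\end{equation}
The trace map $\varphi(\Psi,\theta)$ is the composition
\begin{equation}\label{eq:phi}
\Tr(\Phi)\xrightarrow{\ \theta^\flat\ }\Tr(\Psi^r\Phi'\Psi)\simeq\Tr(\Phi'\Psi\Psi^r)\xrightarrow{\ \varepsilon\ }\Tr(\Phi').
\end{equation}
We use the following properties \cite[\S7]{PS}.
\begin{enumerate}
\item[(T1)] The map $\varphi(\Psi,\theta)$ is natural in $\Phi$ and $\Phi'$.
\item[(T2)] Given $\theta:\Psi\Phi\to\Phi'\Psi'$ and $u:\Psi'\to\Psi$, we have $\varphi(\Psi,u\theta)=\varphi(\Psi',\theta u)$.
\item[(T3)] The trace map of a composite of pairs $(\Psi,\theta)$ is the composite of their trace maps.
\end{enumerate}
The map $\varphi$ is additive in $\theta$. So if $\Psi$ is a finite direct sum of functors $\Psi_i$, then (T2) shows that only the diagonal components of $\theta$ contribute:
\begin{equation}\label{eq:sum}
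\varphi(\Psi,\theta)=\sum_i\varphi(\Psi_i,\theta_{ii}).
\end{equation}

We also need a version of the Hopf trace formula.

\begin{lemma}\label{lem:hopf}
Let $C$ be a perfect, K-projective complex of free $k$-modules. Suppose a chain map $f:C\to C$ factors as $f=g\circ S$, where $S:C\to F$ and $g:F\to C$ are maps of graded modules and $F$ is finite. Then the trace of $f$ in the derived category is $\str(S\circ g)$.
\end{lemma}

\begin{proof}
The complex $C$ is homotopy equivalent to a bounded complex of finitely generated projectives, so its dual is $C^*=\Hom_k(C,k)$. Let $e_i$ be a basis of $F$. The chain map $C\ot C^*\to\End_k(C)$ sends $z=\sum g(e_i)\ot e_i^*S$ to $f$. This map is injective because $C$ is free, so $z$ is a cycle. The trace of $f$ is the image of $z$ under evaluation, which is $\str(Sg)$.
\end{proof}

\subsection{Transfer matrices}
Let $R$ be a lattice model. Its inputs are on the edges to the left of and below a vertex. A row of $n$ vertices gives a map $R^{(n)}:V_1\ot V_2^{\ot n}\to V_2^{\ot n}\ot V_1$, and closing the row gives the \emph{transfer matrix} $t_n=\tr_{V_1}R^{(n)}$. Contracting the grid one row at a time, we find
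\begin{equation}\label{eq:transfer}
Z_R(\Lambda(n,m,s))=\str(\rho_n^s\,t_n^m),
\end{equation}
where $\rho_n$ moves the first factor of $V_2^{\ot n}$ to the end.

\begin{lemma}\label{lem:closure}
State sums are closed under sums, products, and the reflection $\Lambda(n,m,s)\mapsto\Lambda(n,m,-s)$.
\end{lemma}

\begin{proof}
For sums, take the direct sum of two models, with weight zero at any vertex whose edges belong to different summands. This works because the grid is connected. For products, take the tensor product. For the reflection, reverse the horizontal edges by replacing $V_1$ with its dual.
\end{proof}

\section{Truncating traces}\label{sect:truncate}

We now prove Theorem~\ref{thm:main}. The algebra $A$ cannot in general be made finite. Instead we will choose a representative of $\alpha$ whose values involve only finitely many elements of $A$.

\subsection{Cell bimodules}
Replace $A$ with a semifree model. Its underlying complex is then K-projective and consists of free modules.

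A \emph{cell bimodule} is a dg bimodule of the form $M=A\ot V\ot A$, where $V$ is finite with an ordered basis $v_1,v_2,\dots$, and $d(v_j)$ lies in the subbimodule generated by the $v_i$ with $i<j$. Every perfect bimodule is a retract of a cell bimodule in the derived category.

\begin{lemma}
To prove Theorem~\ref{thm:main}, we may assume that $\Phi_a$ and $\Phi_b$ are given by cell bimodules.
\end{lemma}

\begin{proof}
Choose functors $\Phi'_a,\Phi'_b$ given by cell bimodules, with maps $i:\Phi_c\to\Phi'_c$ and $r:\Phi'_c\to\Phi_c$ such that $ri=\id$, for $c=a,b$. Set $\alpha'=(i\ot i)\,\alpha\,(r\ot r)$. Since $ri=\id$, we have
$$
\alpha'^{(n)}=(i^{\ot n}\ot i)\,\alpha^{(n)}\,(r\ot r^{\ot n}).
$$
By (T1) and (T2), $T'_n=\Tr(i^{\ot n})\,T_n\,\Tr(r^{\ot n})$. The maps $\Tr(i^{\ot n})$ and $\Tr(r^{\ot n})$ commute with the cyclic symmetries, and the second is left inverse to the first. Since $m\geq1$, it follows that $Z_{\alpha'}=Z_\alpha$.
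\end{proof}

For the rest of the section, let $\Phi_a$ and $\Phi_b$ be given by the cell bimodules
$$
N=A\ot U\ot A,\qquad M=A\ot V\ot A.
$$
Tensor products over $A$ of copies of $M$ and $N$ are K-projective bimodules. Indeed, they have finite filtrations, split as graded bimodules, whose quotients are shifts of tensor powers $A^{\ot j}$ with $j\geq2$. In particular, $\alpha$ is represented by a chain map of bimodules $N\ot_AM\to M\ot_AN$.

Set $P=M^{\ot_An}=(A\ot V)^{\ot n}\ot A$. Then $\Tr(\Phi_b^n)$ is represented by
$$
C_n=P/[A,P].
$$
As a graded module, $C_n=(A\ot V)^{\ot n}$, and $\rho_n$ rotates the factors. The same filtration shows that $C_n$ is K-projective. It is perfect because $A$ is proper.

\subsection{Finite rank transformations}
Write $J=U\ot A\ot V$, so that $N\ot_AM=A\ot J\ot A$.

\begin{prop}\label{prop:finite}
The transformation $\alpha$ has a representative whose restriction to $J$ has finite rank.
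\end{prop}

\begin{proof}
It suffices to find an endomorphism of $N\ot_AM$ which is homotopic to the identity and has finite rank on $J$, since we may compose any representative with it.

Write the differential of $A\ot J\ot A$ as $d=d_0+\delta$. Here $d_0$ is induced by the differential of $A$, and the bimodule map $\delta$ is induced by the differentials of the basis vectors of $U$ and $V$. Assign height $i+j$ to $u_i\ot A\ot v_j$. Then $\delta$ strictly lowers height.

Call a graded bimodule endomorphism \emph{bounded} if its restriction to $J$ is a finite sum of maps
$$
x\longmapsto a\ot\gamma(x)\ot b,\qquad a,b\in A,\quad\gamma\in\End_k(J).
$$
Sums and composites of bounded endomorphisms are bounded. The map $\delta$ is bounded, because $U$ and $V$ are finite.

Since $A$ is proper and K-projective, there is a $k$-linear homotopy $h$ on $A$ such that $\pi=\id-dh-hd$ has finite rank. Let $H$ and $\Pi$ be the bimodule endomorphisms obtained by applying $h$ and $\pi$ to the middle factor of $J$. They are bounded and preserve height. Consider the chain map
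$$
f=\id-dH-Hd=\Pi-\nu,\qquad \nu=\delta H+H\delta.
$$
The map $\nu$ is bounded and strictly lowers height, so $\nu^e=0$ for some $e\geq1$. Hence $f^e$ is a finite sum of terms $g\,\Pi\,\nu^j$, with $g$ a graded bimodule map. As $\nu^j$ is bounded, the restriction of $\Pi\nu^j$ to $J$ is a finite sum of maps $x\mapsto a\ot\Pi\gamma(x)\ot b$, each of finite rank. Thus $f^e$ has finite rank on $J$. It is homotopic to the identity because $f$ is.
\end{proof}

Fix such a representative. Its restriction to $J$ factors through a finite module, and each basis vector of that module maps to a finite sum of homogeneous pure tensors in $M\ot_AN=A\ot V\ot A\ot U\ot A$. Let $E$ be the finite module with one basis vector for each element of $A$ occurring in these tensors, and let $\iota:E\to A$ be the evident map. We obtain a factorization
\begin{equation}\label{eq:factor}
\alpha|_J=(\iota\ot1\ot\iota\ot1\ot\iota)\circ\widetilde\alpha,\qquad
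\widetilde\alpha:U\ot A\ot V\to E\ot V\ot E\ot U\ot E.
\end{equation}

\subsection{Trace maps on chains}
Write $W=U\ot A$, so that $N=A\ot W$ and $P\ot_AN=P\ot W$. The chain map $\theta=\alpha^{(n)}:N\ot_AP\to P\ot_AN$ induces a map of graded modules
$$
\theta_0:W\ot(A\ot V)^{\ot n}\longrightarrow P\ot W,\qquad
w\ot x\longmapsto\theta\big((1\ot w)\ot_A(x\ot1)\big).
$$
For fixed $x$, the map $w\mapsto\theta_0(w\ot x)$ has finite rank, because the first application of $\alpha$ factors through $\widetilde\alpha$. So the partial trace $\tr_W\theta_0:(A\ot V)^{\ot n}\to P$ is defined.

\begin{prop}\label{prop:chain}
The composite of $\tr_W\theta_0$ with the projection $P\to C_n$ is a chain map $C_n\to C_n$, and it represents $T_n$.
\end{prop}

\begin{proof}
As a left module, $N$ is K-projective and perfect. So $\Phi_a^r$ is given by the bimodule $N^r=\Hom_A(N,A)$, and the counit is the evaluation $\varepsilon:N\ot_AN^r\to A$. Consider the chain maps of bimodules
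$$
P\longrightarrow\Hom_A(N,P\ot_AN)\longleftarrow N^r\ot_AP\ot_AN.
$$
The first is adjoint to $\theta$. The second is the natural map, and it is injective because $P\ot_AN$ is free as a graded left module.

Let $x\in(A\ot V)^{\ot n}$. By finite rank, the image of $x\ot1$ under the first map is the image of a finite sum $\sum\lambda_i\ot y_i$ under the second, where
$$
\lambda_i\in\Hom_k(W,k),\qquad y_i\in P\ot W,
$$
and $\lambda_i$ is extended $A$-linearly to $N$. The elements $x\ot1$ generate $P$. Hence the first map factors uniquely through the second, by a map
$$
\theta^\flat:P\longrightarrow N^r\ot_AP\ot_AN.
$$
Injectivity shows that $\theta^\flat$ is a chain map of bimodules. It satisfies \eqref{eq:mate} by construction. Its target computes the derived tensor product, because $P$ and $N$ are K-projective bimodules.

The map from the derived to the underived cyclic tensor product is natural, commutes with rotation, and is a quasi-isomorphism for $P$. Therefore \eqref{eq:phi} is represented by the corresponding composite of underived maps. This composite sends $x$ to $\sum\lambda_i\ot y_i$, moves $\lambda_i$ to the end, and evaluates it on the last factor $W$ of $y_i$. The result is the class of $\tr_W\theta_0(x)$.
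\end{proof}

\subsection{Construction of the model}
Set
$$
V_1=E\ot U\ot E,\qquad V_2=E\ot E\ot V.
$$
Define two maps using the product of $A$:
\begin{align*}
g&:V_2\to A\ot V,& e\ot e'\ot v&\mapsto\iota(e)\iota(e')\ot v,\\
\ol R&:V_1\ot(A\ot V)\to V_2\ot V_1,& (e\ot u\ot e')\ot(a\ot v)&\mapsto e\ot\widetilde\alpha(u\ot\iota(e')a\ot v).
\end{align*}
In the second formula we use the regrouping
$$
E\ot(E\ot V\ot E\ot U\ot E)=(E\ot E\ot V)\ot(E\ot U\ot E),
$$
which does not permute any factors.

\begin{defn}
The lattice model attached to $\alpha$ is $R=\ol R\circ(\id_{V_1}\ot g)$.
\end{defn}

\begin{remark}
Each face of the grid receives three elements of $E$, one from each of three corners. Their product in $A$ is the input to $\widetilde\alpha$ at the fourth corner, so longer products never occur. In this respect $E$ resembles the nucleus of a contracting self-similar group \cite{N}.
\end{remark}

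\subsection{Proof of main theorem}
Let $\ol R^{(n)}$ be a row of $n$ copies of $\ol R$, and set
$$
S_n=\tr_{V_1}\ol R^{(n)}:(A\ot V)^{\ot n}\longrightarrow V_2^{\ot n}.
$$
The transfer matrix of $R$ is then $t_n=S_n\circ g^{\ot n}$.

\begin{prop}\label{prop:factor}
The chain map of Proposition~\ref{prop:chain} equals $g^{\ot n}\circ S_n$.
\end{prop}

\begin{proof}
Put $L=(E\ot V\ot E)^{\ot n}$. Applying $\iota$ to each copy of $E$ gives maps
$$
j:L\to M^{\ot n}\to P,\qquad \iota_W:U\ot E\to W.
$$
Define
$$
\Theta:W\ot(A\ot V)^{\ot n}\longrightarrow L\ot(U\ot E)
$$
in $n$ steps. At each step, multiply in $A$ the two factors lying between $U$ and the next copy of $V$, and apply $\widetilde\alpha$. Since $\alpha$ is a bimodule map, \eqref{eq:factor} gives
$$
\theta_0=(j\ot\iota_W)\circ\Theta.
$$
Let $\Theta'=\Theta\circ(\iota_W\ot\id)$ and $\xi=\tr_{U\ot E}\Theta'$. Moving $\iota_W$ around the trace gives $\tr_W\theta_0=j\circ\xi$.

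By definition of $\ol R$, we also have $\ol R^{(n)}=\id_E\ot\Theta'$. Take its trace over $V_1=E\ot(U\ot E)$ in two stages. The trace over $U\ot E$ gives $\id_E\ot\xi$. The trace over $E$ joins the last factor of $L$ to the input of $\id_E$. Thus $S_n=\tau\circ\xi$, where $\tau:L\to V_2^{\ot n}$ moves the last factor $E$ to the front.

Finally, the projection $P\to C_n=(A\ot V)^{\ot n}$ moves the last factor $A$ to the front and multiplies it into the first. Its composite with $j$ is therefore $g^{\ot n}\circ\tau$.
\end{proof}

The map $g^{\ot n}$ commutes with rotation. By Propositions~\ref{prop:chain} and \ref{prop:factor}, the endomorphism $\rho_n^sT_n^m$ is represented by the chain map
$$
g^{\ot n}\circ\rho_n^s\,S_n\,(g^{\ot n}S_n)^{m-1}.
$$
By Lemma~\ref{lem:hopf}, its trace is $\str(\rho_n^s(S_ng^{\ot n})^m)=\str(\rho_n^st_n^m)$. Comparing with \eqref{eq:transfer}, we obtain $Z_\alpha=Z_R$.

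For the converse, take $A=k$, $\Phi_a=V_1\ot-$, $\Phi_b=V_2\ot-$ and $\alpha=R$. Then $T_n=t_n$ by \eqref{eq:phi}. This proves Theorem~\ref{thm:main}. \qed

\begin{example}\label{ex:minus}
If both functors and $\alpha$ are identities, then so are $T_n$ and $\rho_n$. In this case $Z_\alpha$ is constant, equal to the Euler characteristic of Hochschild homology. For the disjoint union of a point and a curve of genus two, this constant is $-1$. Together with Lemma~\ref{lem:closure}, this shows that state sums over $\C$ are closed under subtraction. It also shows that the grading cannot be dropped from the theorem: no ordinary complex matrix has all its powers of trace $-1$.
\end{example}

\section{Decomposing traces}

\subsection{Proof of the induction theorem}
By Theorem~\ref{thm:main}, it suffices to decompose $Z_R$. Choose homogeneous bases of $V_1$ and $V_2$. A \emph{state} is a labelling of the edges of the infinite grid by basis vectors, such that the matrix entry of $R$ at each vertex is nonzero. Then $Z_R(\Lambda)$ is a sum of weights over the $\Lambda$-periodic states. The weight of a state is the contraction obtained by replacing the module on each edge with the line spanned by its label.

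We first determine the Koszul sign in a weight. Since $R$ has degree zero, an even number of the four labels at a vertex are odd. Join the odd edges in pairs. If there are four, join left to top and bottom to right. Write the tensor at the vertex as a scalar times a product of fixed basic tensors: one for each pair of odd edges and one for each even edge. The scalar depends only on the four labels. All the basic tensors are even, so they can be reordered without signs.

The odd edges form disjoint simple closed curves on the torus. The weight is the product of the vertex scalars and of one factor for each curve. Cutting a curve at an edge gives an endomorphism $b=\pm1$ of an odd line, and the factor is its supertrace $-b$. A connected $r$-fold cover of that curve has factor $-b^r$.

Now fix a state with stabilizer a lattice $\Lambda'$, and let $\Lambda\subset\Lambda'$ have index $d$. A curve on $\mathbf R^2/\Lambda'$ of class $\gamma\in\Lambda'$ has $[\Lambda':\Lambda+\Z\gamma]$ preimages on $\mathbf R^2/\Lambda$. Together they contribute
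$$
(-1)^{[\Lambda':\Lambda+\Z\gamma]}\,b^d.
$$
For a contractible curve this is $(-b)^d$. The remaining curves are disjoint and simple, so up to sign they share one primitive class $\gamma$. If there are $c$ of them, the weight of the state on $\Z^2/\Lambda$ is
$$
a^d\,(-1)^{c\,[\Lambda':\Lambda+\Z\gamma]}
$$
for some $a\in k$ independent of $\Lambda$.

The state has $|\Lambda'|$ translates, all of the same weight. If $c$ is even, they contribute $e_{\Lambda',a}$ to $Z_R$. Suppose $c$ is odd, and put $\Lambda''=2\Lambda'+\Z\gamma$, which has index two in $\Lambda'$. The number $[\Lambda':\Lambda+\Z\gamma]$ is even exactly when $\Lambda\subset\Lambda''$. So the translates contribute
$$
e_{\Lambda'',a^2}-e_{\Lambda',a}.
$$
Only finitely many states have a given lattice as stabilizer. Summing over translation orbits proves Theorem~\ref{thm:induction}. \qed

\subsection{Proof of the corollary}
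It suffices to prove Corollary~\ref{cor:congruences} for a single function $e_{\Lambda',a}$.

For (1), the lattice $\Lambda'$ has $\sigma_1(d)=\sum_{j\mid d}j$ sublattices of index $d$. With $x=at^{|\Lambda'|}$, we get
$$
\sum_\Lambda e_{\Lambda',a}(\Lambda)\frac{t^{|\Lambda|}}{|\Lambda|}=\sum_{d\geq1}\sigma_1(d)\frac{x^d}{d}=-\sum_{j\geq1}\log(1-x^j).
$$

For (2), first let $a\geq0$. Take the $\Lambda'$-set of maps $\Lambda'\to\{1,\dots,a\}$ and induce it to $\Z^2$. Its $\Lambda$-fixed points are counted by $e_{\Lambda',a}(\Lambda)$. The M\"obius sum counts the points with stabilizer exactly $\Lambda$, and these fall into orbits of size $|\Lambda|$. The sum is a polynomial in $a$ with integer coefficients, so the congruence holds for all $a\in\Z$. \qed

\section{Counting points}

\subsection{Commuting correspondences}
Let $P,Q$ be correspondences on a set or variety $Y$. We regard their points as directed edges, and write $QP$ for the paths consisting of a $Q$-edge followed by a $P$-edge. Suppose given an isomorphism $QP\simeq PQ$ over $Y\times Y$. A point of $QP$ is then a square, with horizontal sides in $P$ and vertical sides in $Q$.

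A \emph{tiling} assigns a square to each cell of the grid so that adjacent sides agree. Let $\mathcal N_Y(\Lambda)$ be the number of $\Lambda$-periodic tilings. A \emph{closed chain} of length $n$ is a closed path $(p_1,\dots,p_n)$ of $P$-edges, and $\sigma$ denotes the shift to $(p_2,\dots,p_n,p_1)$. A \emph{band} is a closed row of $n$ squares. It leads from the closed chain along its bottom to the one along its top. Thus $\mathcal N_Y(\Lambda(n,m,s))$ counts sequences of bands
$$
c_0\to c_1\to\dots\to c_m,\qquad \sigma^sc_m=c_0.
$$

\begin{example}\label{ex:tilings}
(1) If $Y=X(\ol\F_q)$, $P$ is the graph of Frobenius, and $Q$ is defined over $\F_q$, then $\mathcal N_Y=Z_Q$.

(2) If $Y,P,Q$ are finite sets, then $\mathcal N_Y$ is a state sum. Take $V_1$ with basis $Q$ and $V_2$ with basis $P$, and let the entries of $R$ count the squares with given sides.
\end{example}

\begin{prop}\label{prop:geometric}
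Let $Y$ be smooth and proper over an algebraically closed field $k$ of characteristic zero. Suppose the source maps of $P$ and $Q$ are finite \'etale, and every iterate $P^n$ is transverse to the diagonal. Then $\mathcal N_Y$ is a state sum over $k$.
\end{prop}

\begin{proof}
Quasicoherent complexes on $Y$ are modules over a smooth and proper dg algebra \cite{TV}. Let $\Phi_a$ and $\Phi_b$ be the functors $\partial_{0*}\partial_1^*$ defined by $Q$ and $P$. They preserve perfect complexes. Base change and the isomorphism $QP\simeq PQ$ give $\alpha:\Phi_a\Phi_b\simeq\Phi_b\Phi_a$.

The trace of an integral transform is the cohomology of the restriction of its kernel to the diagonal \cite{BFN}. By transversality, $\Tr(\Phi_b^n)$ is the space of functions on the finite set of closed chains of length $n$. The cyclic symmetry is $(\rho_nf)(c)=f(\sigma^{-1}c)$.

We compute $T_n$. For $y\in Y(k)$, the functor $y^*\Phi_b^n$ is the sum, over $P$-paths of length $n$ starting at $y$, of the fibre functors at their endpoints. A closed chain $c$ based at $y$ gives a projection $\beta_c:y^*\Phi_b^n\to y^*$. On kernels, $\beta_c$ is adjoint to the restriction $\cO_{P^n}\to\cO_c$. By \eqref{eq:phi}, the trace map $\varphi(y^*,\beta_c)$ is evaluation at $c$.

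By (T3), the functional $f\mapsto(T_nf)(c)$ is the trace map of the functor
$$
y^*\Phi_a=\bigoplus_{\partial_0q=y}(\partial_1q)^*
$$
with the transformation $\beta_c\circ\alpha^{(n)}$. For each edge $q'$ starting at $y$, the path ``$c$, then $q'$'' corresponds to a unique path ``$q$, then $c'$''. The only nonzero component of the transformation with target summand $q'$ is the projection $(\partial_1q)^*\Phi_b^n\to(\partial_1q')^*$ given by $c'$. This is a diagonal component exactly when $q=q'$, that is, when the row of squares closes up to a band. By \eqref{eq:sum},
$$
(T_nf)(c)=\sum_{\text{bands }c\to c'}f(c').
$$
Hence $Z_\alpha(\Lambda(n,m,s))=\mathcal N_Y(\Lambda(n,m,-s))$. Now apply Theorem~\ref{thm:main} and Lemma~\ref{lem:closure}.
\end{proof}

\subsection{Abelian varieties}
We use the following facts from Serre--Tate theory \cite{Ka}. An ordinary abelian variety over a perfect field of characteristic $p$ has a canonical lift to the Witt vectors, functorial in homomorphisms. After extension to a complete discrete valuation ring, it is the only lift whose $p$-divisible group is a product of a multiplicative group and an \'etale group. Fix an embedding $\ol\Q\subset\ol\Q_p$ and an isomorphism $\ol\Q_p\simeq\C$.

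\begin{proof}[Proof of Theorem~\ref{thm:arith}(1)]
Let $X$ be the abelian variety. Write the self-map as $f(x)=f_0(x)+a$, with $f_0$ an endomorphism and $a\in X(\F_q)$. Frobenius and $f_0$ lift to commuting endomorphisms $\widetilde F$ and $\widetilde f_0$ of the canonical lift. Each $\widetilde F^n-1$ is an \'etale isogeny, since its reduction is. So $\widetilde F^n$ is transverse to the diagonal, and its fixed points reduce bijectively to $X(\F_{q^n})$. In particular $a$ lifts to a fixed point of $\widetilde F$, and $f$ lifts to a map $\widetilde f$ commuting with $\widetilde F$.

Let $Y$ be the geometric generic fibre, with the graphs of $\widetilde F$ and $\widetilde f$ as its two correspondences. Then $\mathcal N_Y=Z_Q$, and Proposition~\ref{prop:geometric} applies.
\end{proof}

\subsection{Shimura curves}
Let $\cO_B$ be a maximal order in $B$. Let $K$ be an open subgroup of the principal congruence subgroup of level $N$ in $\widehat\cO_B^\times$, maximal at $p$. The curve $X_K$ is smooth and projective over $\Z_{(p)}$. It classifies abelian surfaces $\mathcal A$ with an action of $\cO_B$ and a level $K$ structure, and these objects have no nontrivial automorphisms. Its Iwahori cover also records an $\cO_B$-stable subgroup scheme $H\subset\mathcal A[p]$ of order $p^2$. Over $\ol\F_p$ there are finitely many supersingular points, and each has one such subgroup. An ordinary point has two, one multiplicative and one \'etale. See \cite{Bu} for these facts.

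From now on $X=X_K$ with $K$ of full level $N$. The Hecke correspondence is $Q=X_{K\cap gKg^{-1}}$, where the finite idele $g$ of $B$ is trivial at the primes dividing $pD$. Both maps $Q\to X$ are finite \'etale. They preserve the ordinary and supersingular loci, so on $X\ot\F_p$ we have
$$
Z_Q=Z^{ord}+Z^{ss}.
$$
On $X_0(p)\ot\F_p$ the corresponding function is $2Z^{ord}+Z^{ss}$. The term $Z^{ss}$ is a state sum by Example~\ref{ex:tilings}.

Let $Y=X_0(p)\ot\ol\Q$, and let $P$ be the correspondence
$$
(\mathcal A,H)\longmapsto(\mathcal A/H,H'),\qquad H'\neq\mathcal A[p]/H,
$$
with the level structure carried along. Its source map is finite \'etale of degree $p$. Since $\cO_B\ot\Z_p\simeq M_2(\Z_p)$, its paths are paths without backtracking in the Bruhat--Tits tree at $p$. We also write $Q$ for the Hecke correspondence on $Y$. The two are defined over $\Q$ and commute, as they act at different primes. A band is the same as a closed chain for the level $K\cap gKg^{-1}$.

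\begin{prop}\label{prop:double}
Every iterate of $P$ is transverse to the diagonal, and $\mathcal N_Y=2Z^{ord}$.
\end{prop}

\begin{proof}
A closed chain of length $n$ based at $(\mathcal A,H)$ composes to an $\cO_B$-linear endomorphism $\pi$ of $\mathcal A$, of degree $p^{2n}$. There is no backtracking, so no power of $\pi$ is divisible by $p$. In particular $\pi\notin\Q$.

The $B\ot\ol\Q$-module $\Lie\mathcal A$ is simple, so $\pi$ acts on it by a scalar $\lambda$. The group $H_1(\mathcal A(\C),\Q)$ is free of rank one over $B$, so $\Q(\pi)$ is a quadratic field. The eigenvalues of $\pi$ on this group are $\lambda$ and $\ol\lambda$, so the field is imaginary, and
$$
\pi^2-t\pi+p^n=0,\qquad t=\lambda+\ol\lambda\in\Z.
$$
Since $\pi^2$ is not divisible by $p$, neither is $t$. Thus exactly one of $\lambda,\ol\lambda$ is a $p$-adic unit.

In the complex uniformization, the branch of $P^n$ along the chain is the M\"obius transformation of a noncentral element of $B^\times$. It fixes a point of the half plane and is not the identity, so its derivative there is not $1$. This proves transversality.

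Say that the chain is \emph{of Frobenius type} if $\lambda$ is not a $p$-adic unit. We claim that reduction gives a bijection from such chains to $X^{ord}(\F_{p^n})$.

As $X$ is proper, $\mathcal A$ has good reduction over a finite extension of $\Q_p$. We have $\Z_p[\pi]\simeq\Z_p\times\Z_p$. So the $p$-divisible group of the integral model splits as $G'\times G''$, where $\pi$ is $p^n$ times a unit on $G'$ and a unit on $G''$. The degree of $\pi$ shows that $G'$ has height two. Since $\lambda$ is not a unit, $\Lie G''=0$. Hence $G''$ is \'etale, and $G'$ has dimension two and is multiplicative. Therefore the reduction of $\mathcal A$ is ordinary, and $\mathcal A$ is its canonical lift.

The kernel of the first $j$ steps of the chain is an $\cO_B$-stable subgroup of $G'[p^n]$ of order $p^{2j}$. It must be $G'[p^j]$. So the chain is the canonical lift of the sequence of Frobenius isogenies of a point fixed by $\Fr^n$. Conversely, for any point of $X^{ord}(\F_{p^n})$, that sequence lifts to a closed chain of Frobenius type. This proves the claim.

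The bijection takes $\sigma$ to Frobenius. The same argument at level $K\cap gKg^{-1}$ identifies the bands of Frobenius type with $Q^{ord}(\F_{p^n})$. The two bijections are compatible with $\partial_0$ and $\partial_1$, since these are given by quasi-isogenies prime to $p$, which preserve $\lambda$ and commute with canonical lifts. So all rows of a periodic tiling have the same type, and the tilings of Frobenius type are counted by $Z^{ord}$.

Finally, complex conjugation acts on tilings, because $P$ and $Q$ are defined over $\Q$. It replaces $\lambda$ with $\ol\lambda$, and so exchanges the tilings of Frobenius type with the others.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:arith}(2)]
By Propositions~\ref{prop:geometric} and \ref{prop:double}, $2Z^{ord}$ is a state sum. Hence so is $2Z^{ord}+Z^{ss}$.
\end{proof}

\subsection{Removing the factor of two}
Let $r$ be a prime dividing $D$ but not $N$. Let $B'$ be the definite quaternion algebra of discriminant $D/r$, and put $G=B'^\times\subset GL_2(\Q_r)$. Identify $B$ with $B'$ at the finite places other than $r$. Write $K_0^r$ for the level of $Y$ away from $r$, and set
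$$
\Omega=\mathbf P^1(\C_r)\setminus\mathbf P^1(\Q_r),\qquad
\Sigma=\Z\times(B\ot_\Q\mathbf A_f^r)^\times/K_0^r.
$$
The group $G$ acts on the factor $\Z$ by translation by the $r$-adic valuation of the reduced norm. The theorem of \v Cerednik and Drinfeld \cite[III.5]{BC} gives a bijection
$$
Y(\C_r)\simeq G\backslash(\Omega\times\Sigma),
$$
under which Hecke correspondences away from $r$ act on the last factor of $\Sigma$.

Let $\cT$ be the Bruhat--Tits tree at $r$, with vertex set $\cT_0$ and edge set $\cT_1$. Put
$$
Y_0=G\backslash(\cT_0\times\Sigma),\qquad Y_1=G\backslash(\cT_1\times\Sigma).
$$
These sets are finite because $B'$ is definite. They inherit commuting finite correspondences $P$ and $Q$ from $\Sigma$. Tilings of this kind were first considered by Mozes \cite{Mo}.

\begin{prop}\label{prop:half}
We have $\mathcal N_Y=2(\mathcal N_{Y_0}-\mathcal N_{Y_1})$.
\end{prop}

\begin{proof}
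Let $S$ be one of $\Omega,\cT_0,\cT_1$. The stabilizer in $G$ of a point of $\Sigma$ is a discrete subgroup of $GL_2(\Q_r)$ consisting of elements of unit determinant. It is torsion-free because $N\geq3$. Such a group acts freely and without inversions on $\cT$. It also acts freely on $\Omega$, which maps equivariantly to the realization of $\cT$. Thus $G$ acts freely on $S\times\Sigma$.

The plane is simply connected, so a tiling of the quotient lifts to $S\times\Sigma$, uniquely up to $G$. The lift consists of a point $x\in S$ and a tiling $\xi$ of $\Sigma$. The tiling of the quotient is $\Lambda$-periodic exactly when there is a homomorphism $h:\Lambda\to G$ such that
$$
\xi(\,\cdot+v)=h(v)\,\xi\quad(v\in\Lambda),\qquad x\in S^h,
$$
where $S^h$ is the fixed set of $h(\Lambda)$. Such an $h$ is unique. Hence the number of $\Lambda$-periodic tilings of the quotient is
$$
\sum_{(\xi,h)}\#\big(\Delta\backslash S^h\big).
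$$
Here $(\xi,h)$ runs over the $G$-orbits of pairs satisfying the first condition, and $\Delta$ is the stabilizer of the pair. The indexing set does not depend on $S$. For $S=\Omega$ the sum is $\mathcal N_Y(\Lambda)$, since closed chains and bands form finite schemes and are all defined over $\ol\Q$. For $S=\cT_0,\cT_1$ the sum is finite, so each graph $\Delta\backslash\cT^h$ is finite. It remains to show that
\begin{equation}\label{eq:local}
\#(\Delta\backslash\Omega^h)=2\,\chi(\Delta\backslash\cT^h).
\end{equation}

Write $\Lambda=\Lambda(n,m,s)$. The element $h(n,0)$ translates a path without backtracking in the tree at $p$, so it is not central. It generates a quadratic field $F\subset B'$, which is its own centralizer. So $F^\times$ contains $h(\Lambda)$ and $\Delta$. The norms of their elements are $r$-adic units, since they fix the $\Z$-coordinate of $\xi$. The group $\Delta$ fixes a point of $\Sigma$, and so acts freely on $\cT$.

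Suppose $F\ot\Q_r$ is a field. Its group of integral units fixes a vertex of $\cT$. Hence $\Delta$ is trivial and $\cT^h$ is a nonempty finite tree. The set $\Omega^h$ consists of the two eigenlines of $F$. Both sides of \eqref{eq:local} equal $2$.

Suppose $F\ot\Q_r$ is split. The eigenlines are then rational over $\Q_r$, so $\Omega^h$ is empty. If $\cT^h$ is empty, we are done. Otherwise the elements of $h(\Lambda)$ have unit eigenvalues, and the tree $\cT^h$ contains the apartment of $F\ot\Q_r$. The quotient is finite, so $\Delta$ is infinite. It is abelian and acts freely on a tree, so it is infinite cyclic. The connected graph $\Delta\backslash\cT^h$ has fundamental group $\Z$, and its Euler characteristic is $0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:arith}(3)]
Propositions~\ref{prop:double} and \ref{prop:half} give
$$
Z_Q=\mathcal N_{Y_0}-\mathcal N_{Y_1}+Z^{ss}.
$$
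Each of the three functions on the right is a state sum by Example~\ref{ex:tilings}. By Lemma~\ref{lem:closure} and Example~\ref{ex:minus}, so is $Z_Q$.
\end{proof}

\end{document}
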